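# Point vortices of one sign never reach the boundary: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donati, Godard-Cadillac and Iftimie proved that point vortices with positive intensities in the half-plane or the disk exist for all time. We give a one-page elementary proof that treats both domains at once. Their proof rests on a cluster separation theorem, which we replace by the choice of one maximal set of indices. The same argument, applied to the conformal radius, gives global existence in every bounded $C^3$ domain, a case they left open.

## 1. Results and background

Identify $\mathbb R^2$ with $\mathbb C$, and write $x^\perp=\mathrm i x$ and $\nabla^\perp f=(\nabla f)^\perp$. Let $G$ be the Dirichlet Green function of a domain $\Omega$, with $\Delta_xG(x,y)=\delta_y$, and let

$$\gamma(x)=\lim_{y\to x}\Big(G(x,y)-\frac1{2\pi}\log|x-y|\Big)$$

be its Robin function. If $\Omega$ is simply connected, point vortices $x_1,\dots,x_N$ with intensities $a_1,\dots,a_N$ move according to

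$$\dot x_i=\sum_{j\ne i}a_j\nabla_x^\perp G(x_i,x_j)+\frac{a_i}2\nabla^\perp\gamma(x_i).\tag{1}$$

This reads $a_i\dot x_i=\nabla^\perp_{x_i}H$, where

$$H=\sum_{i<j}a_ia_jG(x_i,x_j)+\frac12\sum_i a_i^2\gamma(x_i),$$

so $H$ is conserved. If $\Omega$ has holes, (1) has an additional circulation term, recalled in Section 3.

**Theorem 1** ([1, Theorem 2.1]). *Let $\Omega$ be the upper half-plane $\mathbb H$ or the unit disk $\mathbb D$, and let all $a_i>0$. For any pairwise distinct initial positions, the solution of (1) is global in time.*

**Theorem 2.** *The same conclusion holds for the point-vortex system in every bounded domain with $C^3$ boundary, with arbitrary circulations around the holes.*

### Previous results

The only proof of Theorem 1 for arbitrary $N$ that I know is the one in [1]. It first shows that a vortex whose distance to the boundary has lower limit zero actually tends to the boundary, so that such vortices are uniformly separated from the others. This step imports the Hölder regularity theory of Donati and Godard-Cadillac [2, Theorem 1.3 and Proposition 3.6], which is proved by a recursive construction of clusters. The proof then uses Grönwall's lemma, with a separate computation for each domain, and conservation of $H$.

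Yang [3] excludes boundary collisions for three vortices of arbitrary signs in $\mathbb H$. He also remarks, without details, that the same-sign case follows from conservation of energy and impulse. The remark at the end of Section 2 explains why a further argument is needed.

For general bounded domains, three results are known:

- Donati [4] proved global existence for almost every initial configuration.
- By [1, Theorem 2.2], if positive vortices reach a $C^3$ boundary in finite time, then one of them accumulates on an entire boundary curve.
- Féjoz and Wang [5] proved global existence, and even relative compactness of orbits, for two vortices of the same sign in $C^\infty$ domains.

### What is new

Section 2 is a complete proof of Theorem 1 that uses only calculus. It needs no separation theorem, and no convergence or regularity of trajectories at the final time. I keep from [1] the Grönwall estimate for a partial impulse and the closing energy argument. The new step is to choose a maximal set of vortices whose partial impulse has infimum zero. For $N=3$, a related descent from pairs to single vortices, with the same conditional form of Grönwall's lemma, appears in [3, §§3.1–3.2].

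Section 3 proves Theorem 2, which to my knowledge is new for $N\ge3$. It also implies the second theorem of [1], quoted above, since it shows that the hypothesis of that theorem is never met. Section 3 is not needed for Theorem 1.

## 2. Proof of Theorem 1

Set

$$\rho(x)=2\operatorname{Im}x,\quad m(x,y)=|x-\bar y|\quad\text{in }\mathbb H,$$

$$\rho(x)=1-|x|^2,\quad m(x,y)=|1-x\bar y|\quad\text{in }\mathbb D.$$

In both cases $m^2=|x-y|^2+\rho(x)\rho(y)$, and

$$G(x,y)=\frac1{2\pi}\log\frac{|x-y|}{m}=-\frac1{4\pi}\log\Big(1+\frac{\rho(x)\rho(y)}{|x-y|^2}\Big),\qquad \gamma=-\frac1{2\pi}\log\rho.\tag{2}$$

From these formulas,

$$|\nabla\rho|\le2,\qquad m\ge|x-y|,\qquad m\ge\frac{\rho(y)}2,\qquad|\nabla_xG|\le\frac1{|x-y|}.\tag{3}$$

Consider a solution on $[0,T)$ with $T<\infty$, and write $\rho_i=\rho(x_i)$. We show that it extends beyond $T$. Negative times are treated identically.

**Step 1. The equation for $\rho_i$.** Since $\nabla\rho\cdot\nabla^\perp\rho=0$, equations (1) and (2) give $\dot\rho_i=\sum_{j\ne i}a_jF(x_i,x_j)$, where

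$$F(x,y):=\nabla\rho(x)\cdot\nabla_x^\perp G(x,y)=\frac{\rho(x)\rho(y)\,\nabla\rho(x)\cdot(x-y)^\perp}{2\pi\,|x-y|^2\,m^2}.$$

The vector $\nabla\rho(x)-\nabla\rho(y)$ is a real multiple of $x-y$, and $m^2\ge|x-y|\rho(y)/2$ by (3). Hence

$$F(x,y)=-F(y,x),\qquad |F(x,y)|\le\frac{\rho(x)}{|x-y|^2}.\tag{4}$$

**Step 2. No vortex approaches the boundary.** For $I\subset\{1,\dots,N\}$, let $S_I=\sum_{i\in I}a_i\rho_i$. Choose $I$ **maximal for inclusion** among the sets with $\inf_{[0,T)}S_I=0$. Such sets exist, since $S_\emptyset=0$. By maximality there is $\delta>0$ such that

$$S_I+a_j\rho_j\ge4a_j\delta\quad\text{on }[0,T),\text{ for all }j\notin I.\tag{5}$$

Put $\varepsilon=\delta\min_k a_k$. At any time when $S_I\le\varepsilon$, we have $\rho_i\le\delta$ for $i\in I$ and $\rho_j\ge3\delta$ for $j\notin I$. As $\rho$ is $2$-Lipschitz, $|x_i-x_j|\ge\delta$ for such $i$ and $j$. By (4), the interactions within $I$ cancel, and at these times

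$$|\dot S_I|=\Big|\sum_{i\in I,\ j\notin I}a_ia_jF(x_i,x_j)\Big|\le CS_I,\qquad C=\delta^{-2}\sum_k a_k.$$

If $I\neq\emptyset$, integrating over the time intervals where $S_I<\varepsilon$ gives

$$S_I\ge\min\{S_I(0),\varepsilon\}\,e^{-CT}>0\quad\text{on }[0,T),$$

contrary to the choice of $I$. So $I=\emptyset$, and (5) says that $\rho_j\ge4\delta$ for every $j$.

**Step 3. No two vortices approach each other.** In the conserved quantity

$$-4\pi H=\sum_{i<j}a_ia_j\log\Big(1+\frac{\rho_i\rho_j}{|x_i-x_j|^2}\Big)+\sum_i a_i^2\log\rho_i,\tag{6}$$

every term is bounded below, so every term is also bounded above. As $\rho_i\rho_j\ge16\delta^2$, the distances $|x_i-x_j|$ are bounded away from zero. By (1)–(3) the velocities are then bounded. The solution therefore stays in a compact set of configurations of distinct points of $\Omega$, and so extends beyond $T$. ∎

*Remark.* For $N\ge3$, the conserved quantities $H$ and $\sum a_i\rho_i$ do not by themselves give a lower bound for $\rho_i$. By (6), both can be kept fixed while $\rho_1\to0$ and $|x_2-x_3|\to0$. Some dynamical argument such as Step 2 is needed.

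## 3. Proof of Theorem 2

Let $\Omega$ be a bounded domain whose boundary consists of finitely many disjoint $C^3$ Jordan curves. We now write $G_\Omega,\gamma_\Omega$ for its Green and Robin functions, and reserve $G,\rho,F$ for the disk.

Let $\omega_k$ be the harmonic measure of the boundary of the $k$-th hole. The circulation term added to (1) is $\sum_k c_k(t)\beta_k(x_i)$, as in [1, §3.3] and [2, §1.2]. Here

$$c_k=\xi_k+\sum_j a_j\omega_k(x_j),\qquad\beta_k=\sum_l B_{kl}\nabla^\perp\omega_l.$$

The constants $\xi_k$ are the circulations. The symmetric matrix $B$ is, up to an orientation sign, the inverse of $\big(\int_\Omega\nabla\omega_k\cdot\nabla\omega_l\big)_{k,l}$. The system is Hamiltonian with energy $H+\frac12\sum B_{kl}c_kc_l$. Since $0\le\omega_k\le1$, we obtain the only two facts about it that we need:

* $H$ is bounded along every solution.
* The added term is $\nabla^\perp h_t(x_i)$, where $h_t$ is harmonic, constant on each boundary curve, and bounded uniformly in $t$.

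In [1, §6], symmetrizing the pair interactions shows that a weighted sum $S$ of distances to the boundary satisfies $\dot S=O(1)$. This does not prevent $S$ from vanishing. We replace the distance by the conformal radius and obtain $\dot S=O(S\log(1/S))$, which does.

Besides basic facts about harmonic functions and conformal maps, we use one classical result.

**Kellogg–Warschawski theorem** [6, Theorems 3.5 and 3.6]. *A conformal map $g$ of $\mathbb D$ onto the interior of a $C^{2,\alpha}$ Jordan curve, $0<\alpha<1$, extends to a homeomorphism of the closures. Moreover, $g'$ and $g''$ extend continuously to $\overline{\mathbb D}$, and $g'\neq0$ there.*

### 3.1. A substitute for (4)

For a real function $u\in C^2(\mathbb D)$ and distinct $w,z\in\mathbb D$, define

$$F_u(w,z)=(u\nabla\rho-\rho\nabla u)(w)\cdot\nabla_w^\perp G(w,z).$$

Thus $F_1=F$. By (3) and (4),

$$|F_u(w,z)|\le\rho(w)\Big(\frac{|u(w)|}{|w-z|^2}+\frac{|\nabla u(w)|}{|w-z|}\Big).\tag{7}$$

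**Lemma 3.** *With the maximum taken over the segment from $w$ to $z$,*

$$|F_u(w,z)+F_u(z,w)|\le\tfrac32\,\rho(w)\max_{[w,z]}\|\nabla^2u\|.$$

*Proof.* First let $u(w)=\alpha+\operatorname{Re}(\bar bw)$ be affine. Then

$$u\nabla\rho-\rho\nabla u=-(b+2\alpha w+\bar bw^2).$$

So $F_u(w,z)+F_u(z,w)$ is the derivative of $G(w,z)$ when both points move along the vector field $v(w)=\mathrm i(b+2\alpha w+\bar bw^2)$. This field generates automorphisms of $\mathbb D$, so the derivative is zero. Explicitly, $\log\rho(w)$ has derivative $-2\operatorname{Im}(\bar bw)$, and $\log|w-z|^2$ has derivative $-2\operatorname{Im}(\bar b(w+z))$. The ratio $\rho(w)\rho(z)/|w-z|^2$ in (2) is therefore stationary.

Since $F_u$ is linear in $u$, we may now subtract from a general $u$ its first-order Taylor polynomial at $z$. Then $F_u(z,w)=0$. With $M=\max_{[w,z]}\|\nabla^2u\|$, we also have $|u(w)|\le\frac12M|w-z|^2$ and $|\nabla u(w)|\le M|w-z|$. Apply (7). ∎

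Fix a boundary curve $\Gamma$ of $\Omega$, and let $U$ be the component of $(\mathbb C\cup\{\infty\})\setminus\Gamma$ that contains $\Omega$. Let $g:\mathbb D\to U$ be a Riemann map, with $g(0)=\infty$ if $\infty\in U$. From now on,

$$u=1/|g'|.$$

**Lemma 4.** *The function $u$ is smooth in $\mathbb D$, both $u$ and $\nabla u$ are bounded, and $\|\nabla^2u\|\le C\log(e/\rho)$. On $g^{-1}(\Omega)$, the function $u$ is bounded away from zero.*

*Proof.* Let $n=2$ if $\infty\in U$, and $n=0$ otherwise. Apply the Kellogg–Warschawski theorem, after an inversion if $\infty\in U$. It shows that $L=\log(w^ng'(w))$ is holomorphic in $\mathbb D$ and $C^1$ on $\overline{\mathbb D}$. We have $u=|w|^ne^{-\operatorname{Re}L}$, and if $n=2$ then $g^{-1}(\Omega)$ avoids a neighbourhood of $0$. So it only remains to prove $|L''|\le C\log(e/\rho)$.

Let $\varphi(\theta)=\operatorname{Im}L(e^{\mathrm i\theta})$. Up to an affine function of $\theta$, this is the tangent angle of $\Gamma$ at $g(e^{\mathrm i\theta})$. The tangent angle is a $C^2$ function of arclength, because $\Gamma$ is $C^3$. Arclength is a $C^2$ function of $\theta$, because its derivative is $|g'(e^{\mathrm i\theta})|$. Hence $\varphi\in C^2$. Schwarz's formula

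$$L(w)=\operatorname{Re}L(0)+\frac{\mathrm i}{2\pi}\int_0^{2\pi}\frac{e^{\mathrm i\theta}+w}{e^{\mathrm i\theta}-w}\,\varphi(\theta)\,d\theta$$

is a convolution in $\arg w$. Differentiating twice in this variable, with both derivatives placed on $\varphi$, gives

$$|w^2L''+wL'|\le\frac{\|\varphi''\|_\infty}{\pi}\int_0^{2\pi}\frac{d\theta}{|e^{\mathrm i\theta}-w|}\le C\log\frac e{\rho(w)}.$$

This proves the bound for $|w|\ge\frac12$, and $L''$ is bounded for $|w|\le\frac12$. ∎

Let $\mu(s)=s\log(e/s)$, which is increasing on $(0,1]$. Lemmas 3 and 4 give

$$|F_u(w,z)+F_u(z,w)|\le C\mu\big(\min\{\rho(w),\rho(z)\}\big).\tag{8}$$

Indeed, by symmetry we may assume $\rho(w)\le\rho(z)$, and then $\rho\ge\rho(w)$ on $[w,z]$ by concavity.

### 3.2. The three steps

Consider a solution on $[0,T)$ with $T<\infty$. Constants below do not depend on $t$. Let $r=\rho/u$ be the conformal radius of $U$, read in the disk, and put $w_i=g^{-1}(x_i)$ and $r_i=r(w_i)$. By Lemma 4, $r_i$ is comparable to $\rho(w_i)$.

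**Step 1. The equation for $r_i$.** The function

$$R(x,y)=G_\Omega(x,y)-G(g^{-1}(x),g^{-1}(y))$$

is smooth and symmetric on $\Omega\times\Omega$, and harmonic in each variable. Letting $y\to x=g(w)$ gives

$$\gamma_\Omega(x)=-\frac1{2\pi}\log r(w)+R(x,x).$$

Under $x=g(w)$, a velocity $\nabla^\perp\Psi$ becomes $u^2\nabla^\perp(\Psi\circ g)$. We obtain the classical transformed equations of Routh and Lin [7]:

$$\dot w_i=u(w_i)^2\Big(\sum_{j\ne i}a_j\nabla_w^\perp G(w_i,w_j)-\frac{a_i}{4\pi}\nabla^\perp\log r(w_i)+\nabla^\perp\psi_t(w_i)\Big),$$

where

$$\psi_t=\Big(h_t+\sum_{j=1}^Na_jR(\cdot,x_j(t))\Big)\circ g.$$

Take the scalar product with $\nabla r(w_i)$. The middle term drops out, and $u^2\nabla r=u\nabla\rho-\rho\nabla u$. Therefore

$$\dot r_i=\sum_{j\ne i}a_jF_u(w_i,w_j)+E_t(w_i),\qquad E_t=(u\nabla\rho-\rho\nabla u)\cdot\nabla^\perp\psi_t.\tag{9}$$

Choose $\kappa\in(0,\frac12)$ so small that $A=\{0<\rho\le2\kappa\}$ lies in $g^{-1}(\Omega)$. We claim that

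$$|E_t(w)|\le C\rho(w)\quad\text{when }0<\rho(w)\le\kappa.\tag{10}$$

For $w\in A$, the harmonic function $R(g(w),\cdot)$ has boundary values $-G(w,g^{-1}(\cdot))$. These vanish on $\Gamma$. On the other boundary curves they are bounded uniformly in $w$, because the preimages of those curves are at positive distance from $A$. By the maximum principle, $R$ is bounded on $g(A)\times\Omega$.

Thus the functions $\psi_t$ are harmonic and uniformly bounded on $A$, and each has a constant boundary value on the unit circle. By Schwarz reflection and interior estimates, their first and second derivatives are uniformly bounded on $\{0\le\rho\le\kappa\}$. The function $\nabla\rho\cdot\nabla^\perp\psi_t$ vanishes on the circle, where both gradients are radial, so it is $O(\rho)$. Since $u$ and $\nabla u$ are bounded, (10) follows.

**Step 2. No vortex approaches $\Gamma$.** Let $S_I=\sum_{i\in I}a_ir_i$, and choose $I$ maximal with $\inf_{[0,T)}S_I=0$. Suppose that $I\ne\emptyset$.

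For $j\notin I$, the sum $S_I+a_jr_j$ is bounded away from zero. So when $S_I$ is small, $\rho(w_i)$ is small for $i\in I$, while $\rho(w_j)$ is bounded away from zero for $j\notin I$. Hence there are $\varepsilon,\delta>0$ such that $S_I\le\varepsilon$ implies

$$\rho(w_i)\le\kappa\quad(i\in I),\qquad |w_i-w_j|\ge\delta\quad(i\in I,\ j\notin I).$$

By (9),

$$\dot S_I=\sum_{\substack{i,j\in I\\ i<j}}a_ia_j\big(F_u(w_i,w_j)+F_u(w_j,w_i)\big)+\sum_{\substack{i\in I\\ j\notin I}}a_ia_jF_u(w_i,w_j)+\sum_{i\in I}a_iE_t(w_i).$$

Estimate the three sums by (8), (7) and (10) respectively, and use $\rho(w_i)\le CS_I$ for $i\in I$. Taking $\varepsilon<1/e$ small enough, we get

$$|\dot S_I|\le C\sum_{i\in I}\mu(\rho(w_i))\le C'S_I\log\frac1{S_I}\qquad\text{whenever }S_I\le\varepsilon.$$

So $\log\log(1/S_I)$ has derivative at most $C'$ on the time intervals where $S_I<\varepsilon$. As $T<\infty$, this contradicts $\inf S_I=0$. Hence $I=\emptyset$, and maximality gives $\inf r_j>0$ for every $j$. All vortices therefore stay away from $\Gamma$.

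**Step 3. No two vortices approach each other.** Step 2 applies to each boundary curve, so the vortices stay in a compact set $K\subset\Omega$. The functions $\gamma_\Omega(x)$ and $G_\Omega(x,y)-\frac1{2\pi}\log|x-y|$ are bounded for $x,y\in K$. Since $H$ is bounded, so is

$$\sum_{i<j}a_ia_j\log|x_i-x_j|.$$

Every term of this sum is bounded above, so every term is also bounded below. The solution stays in a compact set of configurations of distinct points of $\Omega$, and so extends beyond $T$. ∎
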